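\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\ssw}{{\bf sw}^0_M(\sigma_{can})}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Seiberg-Witten invariants and suspension singularities]
{Seiberg-Witten invariants and suspension singularities\\
(a short proof by linearity in the degree)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an irreducible plane curve singularity, and suppose that the link
of $f(x,y)+z^n$ is a rational homology sphere. By a theorem of N\'emethi and
Nicolaescu, its canonical Seiberg-Witten invariant is $-1/8$ times the
signature of the Milnor fiber. We give a short proof. Writing the difference of
the two numbers in terms of the edges of a resolution graph, we show that it is
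proportional to $n$. For $n=1$ the surface is smooth and the difference is zero.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{NN1} N\'emethi and Nicolaescu conjectured that the signature of the
Milnor fiber of a hypersurface singularity in $\C^3$ can be read from a
Seiberg-Witten invariant of its link, whenever the link is a rational homology
sphere. In \cite{NN3} they proved this for suspensions of irreducible plane
curves. This note contains a new proof of that result.

\subsection{Theorem.}\label{main} \cite{NN3} \
{\em Let $f:(\C^2,0)\to(\C,0)$ be an irreducible germ, let $n\geq 1$, and put
$g=f(x,y)+z^n$. Let $M$ be the link and $F$ the Milnor fiber of $g$. If $M$ is
a rational homology sphere, then the modified Seiberg-Witten invariant of its
canonical $spin^c$ structure satisfies}
$$-\ssw=\sigma(F)/8.$$

\subsection{Some history.}
For integral homology spheres the left hand side is the Casson invariant. In
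that case the theorem is due to Fintushel and Stern \cite{FS} for Brieskorn
singularities, and to Neumann and Wahl \cite{NW1} for all irreducible $f$.
The conjecture of \cite{NN1} holds for weighted homogeneous singularities
\cite{NN2} and, more generally, for splice quotients \cite{NO,BN}. It fails for
some superisolated singularities \cite{LMN}.

The results on splice quotients do not cover \ref{main}: Sell \cite{Sell} showed
that the suspensions in question seldom have even the topological type of a
splice quotient. The only earlier proof of the full statement known to us is the
one in \cite{NN3}. There $M$ is cut into Seifert pieces, and splicing formulae
are found for the Casson-Walker invariant and for the Reidemeister-Turaev
torsion. Neither invariant is additive, but the two correction terms, computed
from the Newton pairs, turn out to agree. The argument ends by quoting the
additivity of the signature and the case of Brieskorn singularities.

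\subsection{The idea of the proof.}
We compare $M$ with $S^3$. The standard plumbing formulae, together with
Durfee's formula for the signature, give
$$24\,\ssw+3\,\sigma(F)=Q(\Gamma_n)-2n\,\mu(f).$$
Here $\mu(f)$ is the Milnor number and $Q(\Gamma_n)$ is a number attached to the
embedded resolution graph $\Gamma_n$ of the function $z$ on $\{g=0\}$.
In section 3 we write $Q$ as a sum over the edges. Each edge contributes its
``length'' times a ``weight'', and the weight is read from a zeta function of
the subtree below the edge.

Now $\Gamma_n$ covers $\Gamma_1$. Suppose that $d$ chains of edges lie over a
given edge of $\Gamma_1$. We show in section 5 that their total length is $nd^2$
times the length of that edge, and that the weight is divided by $d^2$. Hence
$Q(\Gamma_n)=nQ(\Gamma_1)$, and the theorem follows from the trivial case $n=1$.

No splicing or surgery formula is needed, and no Dedekind sum occurs. We use
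neither the additivity of the signature nor the Brieskorn case, and no statement
of \cite{NN3} is assumed.

Several ideas are borrowed, however. Sorting the characters by the position of
their supports comes from \cite[\S 6]{NN3}. Proposition \ref{zeta} extends to all
subtrees the identity \cite[6.6]{NN3} between averaged Alexander polynomials.
We prove it with Ap\'ery sets, which replace the alternating coefficients and the
Algebraic Lemma of \cite[\S 5]{NN3}; a role for the semigroup of $f$ was already
suggested in \cite[5.4]{NN3}. Laurent expansions of averaged zeta functions at
$t=1$ are used in a similar way by Braun and N\'emethi \cite{BN}. The use of the
formulae of Laufer and Durfee to avoid computing the signature goes back to
Neumann and Wahl \cite{NW1,NW2}.

\subsection{Notations.}
We write $\N=\{0,1,2,\ldots\}$. The {\em series} of a set $S\subset\N$ is
$\sum_{s\in S}t^s$. References to \cite{NN3} follow the numbering of the arXiv
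version.

\section{Preliminaries}

\subsection{Graphs and characters.}
Let $\Gamma$ be the dual graph of a good, not necessarily minimal, resolution of
a normal surface germ whose link $M$ is a rational homology sphere. Then
$\Gamma$ is a tree and the exceptional curves $E_v$, $v\in\V$, are rational. Let
$\delta_v$ be the degree of the vertex $v$, let $I$ be the intersection matrix,
and set $e_v=I_{vv}$ and $L=-I^{-1}$. All entries of $L$ are positive.

The group $H=H_1(M,\Z)$ is the cokernel of $I$. Thus a character
$\chi\in\hat H$ is a family $(\chi_v)_{v\in\V}$ of non-zero complex numbers
which satisfies at each vertex $v$ the relation
\begin{equation}\label{char}
\chi_v^{e_v}\prod_{u\ \text{adjacent to}\ v}\chi_u=1.
\end{equation}
Its support is $\supp\chi=\{v:\chi_v\neq1\}$.

\subsection{The Seiberg-Witten invariant.}
We quote three formulae valid for every such graph; they are collected in
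\cite[3.2, 3.4]{BN}, where the Seiberg-Witten invariant has the opposite sign.
By \cite{Nic},
\begin{equation}\label{sw}
\ssw=\T-\lambda_W(M)/2,
\end{equation}
where $\T=\T_{M,\sigma_{can}}(1)$ is the coefficient of the neutral element in
the sign-refined Reidemeister-Turaev torsion, and $\lambda_W$ is the
Casson-Walker invariant. Ra\c tiu's formula \cite[5.3]{NN1} reads
\begin{equation}\label{cw}
-12\,\lambda_W(M)=\sum_v(e_v+3)+\sum_v(\delta_v-2)L_{vv}.
\end{equation}
Finally, for real $t>0$ put
$P_{\chi,u}(t)=\prod_v(1-\chi_vt^{L_{uv}})^{\delta_v-2}$.
For each $\chi\neq1$ choose any vertex $u(\chi)$ which belongs to $\supp\chi$ or
is adjacent to it. Then by \cite[5.7, 5.8]{NN1} the following limits are finite,
and
\begin{equation}\label{tor}
\T=\frac1{|H|}\sum_{\chi\neq1}\ \lim_{t\to1}P_{\chi,u(\chi)}(t).
\end{equation}
(In the references the exponents are multiplied by a common denominator, which
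does not change the limits.)

\subsection{The signature.}
Assume that the germ is a hypersurface, with Milnor fiber $F$ and Milnor number
$\mu$. Let $K$ be the canonical class of the resolution. Since $b_1(M)=0$,
Durfee's formula \cite{Du} says that
$$3\,\sigma(F)=-2\mu-K^2-\#\V.$$
This also holds for a smooth germ, where $\sigma(F)=\mu=K^2+\#\V=0$.

Put $E=\sum E_v$. By adjunction $(K+E)\cdot E_v=\delta_v-2$. Hence
$(K+E)\cdot E=-2$, while $E^2=\sum e_v+2\#\V-2$. Expanding $K^2=((K+E)-E)^2$ gives
$$K^2+\#\V=2+\sum_v(e_v+3)-\sum_{u,v}(\delta_u-2)(\delta_v-2)L_{uv}.$$
When we combine this with \eqref{sw} and \eqref{cw}, the sum $\sum(e_v+3)$
cancels:
\begin{equation}\label{defect}
\begin{split}
24\,\ssw+3\,\sigma(F)={}&24\,\T+\sum_v(\delta_v-2)L_{vv}\\
&+\sum_{u,v}(\delta_u-2)(\delta_v-2)L_{uv}-2\mu-2.
\end{split}
\end{equation}

\section{Some general formulae for rooted graphs}

\subsection{Rooted graphs and the number $Q$.}
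Fix a vertex $r$ of $\Gamma$, the root, and attach to it an arrow with arrowhead
$r^+\notin\V$. For $v\in\V$ let $v^+$ be the neighbor of $v$ in the direction of
the arrowhead; we call $v$ a {\em child} of $v^+$. A {\em leaf} is a vertex
without children. For $v,w\in\V$ we write $v\leq w$ if $w$ lies on the path from
$v$ to $r$.

Let $\eps_v$ be the number of children of $v$ minus one. Then $\eps_v=\delta_v-2$
for $v\neq r$, $\eps_r=\delta_r-1$, and $\sum_{v\leq w}\eps_v=-1$ for every $w$.
Define the {\em multiplicities} by $m_v=L_{rv}$ and $m_{r^+}=1$. They are
characterized by
\begin{equation}\label{mult}
e_vm_v+m_{v^+}+\sum_{c^+=v}m_c=0\qquad(v\in\V).
\end{equation}
The {\em length} of the edge from $w$ to $w^+$ is $\ell_w=1/(m_wm_{w^+})$. Finally, set
$$Q(\Gamma)=24\,\T+\sum_v\eps_vL_{vv}+\sum_{u,v}\eps_u\eps_vL_{uv}.$$
The two sums in \eqref{defect} exceed the two sums here by $-m_r$ and by
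$m_r-2\sum\eps_vm_v$, respectively. So for a hypersurface germ
\begin{equation}\label{defectQ}
24\,\ssw+3\,\sigma(F)=Q(\Gamma)-2\Big(\mu+1+\sum_v\eps_vm_v\Big).
\end{equation}

The following identities are known in other forms, cf. \cite[\S4]{BN} and
\cite{GGP}.

\subsection{Lemma.}\label{diag} {\em For any choice of the root,}
$$|H|=\prod_vm_v^{\eps_v}\qquad\mbox{\em and}\qquad
L_{uv}=m_um_v\sum_{w\geq u,\ w\geq v}\ell_w.$$

\begin{proof}
Take variables $x_v$, and put $x_{r^+}=0$ and $y_w=x_w/m_w-x_{w^+}/m_{w^+}$.
Expanding the squares and using \eqref{mult}, we get
$\sum_wy_w^2/\ell_w=-\sum_{u,v}I_{uv}x_ux_v$. The inverse substitution
$x_v=m_v\sum_{w\geq v}y_w$ has a triangular matrix $B$. Therefore
$L=B\,{\rm diag}(\ell_w)\,B^t$, which is the second identity. Taking
determinants, $|H|=\prod_w(m_w^2\ell_w)^{-1}=\prod_wm_{w^+}/m_w$, which is the first.
\end{proof}

\subsection{The zeta functions of the subtrees.}
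{\em For the rest of this section we assume that all $m_v$ are integers.}
Raising \eqref{char} to the power $m_v$ and multiplying over all $v$, we see that
$\chi_r=1$ for every character. Let $\hat H_w$ be the group of characters
supported in $\{v:v<w\}$; thus $\hat H_r=\hat H$. Define
$$\zeta_w(t)=\frac1{|\hat H_w|}\sum_{\chi\in\hat H_w}\
\prod_{v\leq w}(1-\chi_vt^{m_v})^{\eps_v}.$$
The term of $\chi$, divided by the term of the trivial character, is
$$R_\chi(t)=\prod_{v\in\supp\chi}
\Big(\frac{1-\chi_vt^{m_v}}{1-t^{m_v}}\Big)^{\eps_v},$$
which does not depend on $w$. Its order at $t=1$ is
$\nu(\chi)=-\sum_{v\in\supp\chi}\eps_v$. Since $r\notin\supp\chi$ and
$\sum_v(\delta_v-2)=-2$, each $P_{\chi,u}$ has order $\nu(\chi)-2$ at $t=1$.
The limits in \eqref{tor} are finite, so $\nu(\chi)\geq2$ for $\chi\neq1$. For such
$\chi$ we put $\rho_\chi=\lim_{t\to1}R_\chi(t)/(t-1)^2$.

\subsection{Lemma.}\label{torsion}
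$\displaystyle\T=\sum_w\ell_w\sum_{\chi\in\hat H_w\setminus\{1\}}\rho_\chi.$

\begin{proof}
Fix $\chi\neq1$. The vertices $w$ with $\chi\in\hat H_w$ form a path from some
vertex $u$ up to $r$. Put $\tau=\sum_{w\geq u}\ell_w$. We have to show that the
limit belonging to $\chi$ in \eqref{tor} equals $|H|\,\tau\rho_\chi$.

Suppose that $u$ is adjacent to $\supp\chi$, so that we can take $u(\chi)=u$.
By \ref{diag}, $L_{uv}=\tau m_um_v$ for all $v\leq u$. Hence
$P_{\chi,u}(t)=P_{1,u}(t)\,R_\chi(t^{\tau m_u})$. The first identity of \ref{diag},
applied with $u$ as the root, gives
$$\lim_{t\to1}(t-1)^2P_{1,u}(t)=\prod_vL_{uv}^{\delta_v-2}
=\frac{|H|}{L_{uu}}=\frac{|H|}{\tau m_u^2}.$$
Multiplying by $(\tau m_u)^2\rho_\chi$ we obtain the claim.

Otherwise $\chi$ equals $1$ at $u$ and at all its neighbors. By the minimality of
$u$, the support meets the subtrees $\{v\leq c\}$ of at least two children $c$ of
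$u$. Keeping the values of $\chi$ on one of these subtrees and replacing all the
others by $1$ preserves \eqref{char}. So $\chi$ is a product of two non-trivial
characters with disjoint supports, and $\nu(\chi)\geq4$. Then both the limit and
$\rho_\chi$ are zero.
\end{proof}

Let $\zeta(t)$ be a rational function with a simple pole at $t=1$. Write
$$\zeta(e^\theta)=\frac{\rm const}{\theta}\,
\exp\Big(\frac{\alpha_1\theta}{2}+\frac{\alpha_2\theta^2}{24}+O(\theta^3)\Big),$$
and define its {\em weight} by $W(\zeta)=\alpha_1^2+\alpha_2$. Clearly
\begin{equation}\label{scale}
W(\zeta(t^d))=d^2\,W(\zeta(t)).
\end{equation}

\subsection{Proposition. The edge formula.}\label{edge}
{\em Each $\zeta_w$ has a simple pole at $t=1$, and}
$$Q(\Gamma)=\sum_{w\in\V}\ell_w\,W(\zeta_w).$$

\begin{proof}
Up to a constant factor, $\zeta_w$ is the product of
$\prod_{v\leq w}(1-t^{m_v})^{\eps_v}$ and $\sum_{\chi\in\hat H_w}R_\chi(t)$. We have
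$$1-e^{m\theta}=-m\theta\,\exp\big(m\theta/2+m^2\theta^2/24+O(\theta^3)\big).$$
Moreover $R_1=1$, and $R_\chi(e^\theta)=\rho_\chi\theta^2+O(\theta^3)$ for $\chi\neq1$.
So the pole is simple, and
$$W(\zeta_w)=24\sum_{\chi\in\hat H_w\setminus\{1\}}\rho_\chi
+\sum_{v\leq w}\eps_vm_v^2+\Big(\sum_{v\leq w}\eps_vm_v\Big)^2.$$
Multiply by $\ell_w$ and sum over $w$. By \ref{torsion} and \ref{diag}, the three
terms give the three terms of $Q(\Gamma)$.
\end{proof}

The functions $\zeta_w$ can be computed from the leaves upwards. Put
$b_w=\gcd(m_w,m_{w^+})$.

\subsection{Lemma.}\label{rec} {\em
(a) If $w$ is a leaf, then $b_w=m_w$ and $\zeta_w=1/(1-t^{m_w})$. If $w$ has exactly
one child $c$, then $b_w=b_c$ and $\zeta_w=\zeta_c$.

(b) Let $c_0,\ldots,c_h$ be the children of $w$. Assume that $b_{c_i}$ divides $m_v$
for all $v\leq c_i$, and write $\zeta_{c_i}(t)=\sum_{s\geq0}z_i(s)t^s$. Then
$$\zeta_w(t)=(1-t^{m_w})^h\sum z_0(s_0)\cdots z_h(s_h)\,t^{s_0+\cdots+s_h},$$
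where the sum is over those $(s_0,\ldots,s_h)$ for which there is an integer $j$
with $s_i\equiv j\,m_{c_i}\pmod{m_w}$ for all $i$.}

\begin{proof}
(a) The claims about $b_w$ follow from \eqref{mult}. For a leaf, $\hat H_w$ is
trivial. If $c$ is the only child, then $\eps_w=0$, and the relation \eqref{char}
at $w$ shows that $\hat H_w=\hat H_c$.

(b) Let $U$ be the group of tuples $(\xi_0,\ldots,\xi_h)$ of $m_w$-th roots of unity
with $\prod_i\xi_i^{m_{c_i}}=1$. Given $\xi\in U$ and characters
$\chi^{(i)}\in\hat H_{c_i}$, put
$$\chi_v=\chi^{(i)}_v\,\xi_i^{m_v}\ \ \mbox{for $v\leq c_i$},\qquad
\chi_v=1\ \ \mbox{at all other vertices.}$$
The relations \eqref{char} hold at the vertices $v\leq c_i$ by \eqref{mult} and
$\xi_i^{m_w}=1$, and at $w$ by the definition of $U$. So we have a homomorphism
$U\times\prod_i\hat H_{c_i}\to\hat H_w$.

It is onto. Indeed, let $\chi\in\hat H_w$ and $c=c_i$. Raise the relation at $v$ to
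the power $m_v/b_c$ and multiply over all $v\leq c$. By \eqref{mult} and
$\chi_w=1$, the result is $\chi_c^{m_w/b_c}=1$. Hence $\chi_c=\xi_i^{m_c}$ for some
$m_w$-th root of unity $\xi_i$. The values $\chi_v\xi_i^{-m_v}$ ($v\leq c$), extended
by $1$, form an element of $\hat H_c$. The relation at $w$ says that $\xi\in U$.

Averaging over $U\times\prod_i\hat H_{c_i}$ instead of $\hat H_w$, we get
$$\zeta_w(t)=(1-t^{m_w})^h\,\frac1{|U|}\sum_{\xi\in U}\prod_i\zeta_{c_i}(\xi_it).$$
The group $U$ is the annihilator of the element $(m_{c_i})_i$ of $(\Z/m_w)^{h+1}$.
So the average of $\prod_i\xi_i^{s_i}$ over $U$ is $1$ if $(s_i)_i$ is a multiple of
this element, and $0$ otherwise.
\end{proof}

\section{Irreducible plane curve singularities}

\subsection{The graph of $f$.}
Let $G$ be the minimal good embedded resolution graph of $f$ (if $f$ is smooth,
blow up once). Its root $r$ is the vertex which meets the strict transform
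$E_{r^+}$ of $\{f=0\}$. The group $H$ of $G$ is trivial, and $m_v$ is the vanishing
order of $f$ along $E_v$.

The shape of $G$ is classical, see \cite[Chapter 8]{Wall} and \cite[Chapter II]{Za}.
There are vertices $v_1<\cdots<v_q$ with two children, and every other vertex has
at most one child. The leaves are $\bar v_0,\ldots,\bar v_q$. The subtree of one
child of $v_k$ contains the leaves $\bar v_0,\ldots,\bar v_{k-1}$, and that of the
other contains only the leaf $\bar v_k$. Put $\beta_k=m_{\bar v_k}$ and
$p_k=\gcd(\beta_0,\ldots,\beta_{k-1})/\gcd(\beta_0,\ldots,\beta_k)$. Then
$m_{v_k}=p_k\beta_k$, and $p_k\beta_k<\beta_{k+1}$ for $1\leq k<q$. A well-known
consequence is
\begin{equation}\label{semi}
m_{v_k}=p_k\beta_k\in\N\beta_0+\cdots+\N\beta_{k-1}.
\end{equation}
Indeed, one can write $p_k\beta_k=\sum_{i<k}j_i\beta_i$ with $j_0\in\Z$ and
$0\leq j_i<p_i$ for $i\geq1$. The terms with $i\geq1$ add up to at most
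$\sum_{1\leq i<k}(\beta_{i+1}-\beta_i)<\beta_k$, so $j_0>0$.

For a vertex $w$ of $G$, let $S_w\subset\N$ be the semigroup (with $0$) generated by
the multiplicities of the leaves $v\leq w$. Part (c) below is the formula of
\cite{GDC}, stated for subtrees.

\subsection{Lemma.}\label{curve} {\em Let $w$ be a vertex of $G$.

(a) $b_w=\gcd S_w$, and $b_w$ divides $m_v$ and $b_v$ for all $v\leq w$.

(b) If $w$ has two children $c$ and $c'$, then $m_w\in S_c\cap S_{c'}$, and there are
coprime integers $p,p'$ with $b_c=p\,b_w$, $b_{c'}=p'b_w$ and $m_w=pp'b_w$.

(c) $\zeta_w(t)=\prod_{v\leq w}(1-t^{m_v})^{\eps_v}$ is the series of $S_w$.}

\begin{proof}
(a) Applying \eqref{mult} from the leaves upwards, we see that $\gcd S_w$ divides
$m_v$ and $m_{v^+}$ for all $v\leq w$. In particular it divides $b_w$. Conversely,
let $\xi$ be a primitive $b_w$-th root of unity. The values $\xi^{m_v}$ ($v\leq w$),
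extended by $1$, satisfy \eqref{char}. Since $H$ is trivial, $b_w$ divides all
these $m_v$.

(b) This follows from (a) and \eqref{semi}.

(c) The equality holds because $H$ is trivial. For the second claim we use
induction, and by \ref{rec}(a) only the case $w=v_k$ needs an argument. Let $c$ be
the child above $\bar v_0$. By \eqref{semi}, each element of $S_w$ has the form
$s+j\beta_k$ with $s\in S_c$ and $0\leq j<p_k$. This form is unique, as $\beta_k$ has
order $p_k$ modulo $\gcd S_c$. So the series of $S_w$ is
$\zeta_c(t)(1-t^{m_w})/(1-t^{\beta_k})=\zeta_w(t)$.
\end{proof}

\section{The suspension $\{f(x,y)+z^n=0\}$}

\subsection{The graph $\Gamma_n$.}
Let $f$ and $n$ be as in \ref{main}. We resolve $\{g=0\}$ by Jung's method, as in
\cite{MN}: pull the cyclic cover $\{g=0\}\to\C^2$ back to the embedded resolution
of $f$, and normalize. The resulting surface has only cyclic quotient
singularities, lying over the points $E_w\cap E_{w^+}$. We resolve them by
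Hirzebruch-Jung strings, and call the resolution graph $\Gamma_n$.

The curve $\{g=z=0\}$ is reduced and irreducible. We root $\Gamma_n$ at the vertex
which meets its strict transform. Then the multiplicities of $\Gamma_n$ are the
vanishing orders of $z$, so they are integers. Note that $\Gamma_1=G$.

Let $w$ be a vertex of $G$, and put $d_w=\gcd(n,b_w)$. The components of the
preimage of $E_w$ in the normalization give vertices of $\Gamma_n$, the {\em lifts}
of $w$. Let $C(w)$ consist of these lifts and of the vertices of the strings over
$E_w\cap E_{w^+}$. The sets $C(w)$ partition the vertices of $\Gamma_n$.

\subsection{Lemma.}\label{cover} {\em Let $w$ be a vertex of $G$.

(a) $C(w)$ consists of $d_w$ chains. The lowest vertex of each chain is a lift of
$w$, and its other vertices have exactly one child. A lift of $w$ has multiplicity
$m_w/\gcd(n,m_w)$. For each child $c$ of $w$ it has $d_c/d_w$ children in $C(c)$,
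all of the same multiplicity, and it has no other children.

(b) If $u\in C(w)$, then $b_u=b_w/d_w$, and $b_u$ divides $m_v$ for all $v\leq u$.

(c) $\sum_{u\in C(w)}\ell_u=n\,d_w^2\,\ell_w$.

(d) If $w$ has two children, they can be named $c,c'$ so that $d_{c'}=d_w$ and
$d_c=\gcd(n,m_w)$.}

\begin{proof}
Near $E_w\cap E_{w^+}$ the cover has the equation $z^n=x^{m_w}y^{m_{w^+}}$ in
suitable coordinates. Its normalization consists of $d_w$ copies of the toric germ
given by the first quadrant and the lattice
$$\Lambda=\{(i,j)\in\Z^2:\varphi(i,j)\in\Z\},\qquad\mbox{where}\quad
\varphi(i,j)=(m_wi+m_{w^+}j)/n.$$
Here $[\Z^2:\Lambda]=n/d_w$ and $\varphi(\Lambda)=(b_w/d_w)\Z$. The resolution
subdivides the quadrant by vectors $\gamma_0,\ldots,\gamma_k$, where $\gamma_0$ and
$\gamma_k$ lie on the axes and consecutive vectors form bases of $\Lambda$
\cite[2.6]{Fu}. The order of $z$ along the curve of $\gamma_i$ is
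$\varphi(\gamma_i)$. For the lift of $w$ we have $\gamma_0=(n/\gcd(n,m_w),0)$, so
this order is $m_w/\gcd(n,m_w)$.

(a) The preimage of $E_w\cong{\mathbb P}^1$ is a cyclic cover of degree
$\gcd(n,m_w)$. Its local monodromies are the residues of the multiplicities of the
neighbors of $w$, including $w^+$. So the number of its components is the greatest
common divisor of $n$, $m_w$ and these multiplicities, which is $d_w$ by
\ref{curve}(a). The covering group permutes the components transitively. Hence each
of them contains one of the $d_w$ points over $E_w\cap E_{w^+}$, and $d_c/d_w$ of the
$d_c$ points over $E_c\cap E_w$. Together with the local description, this gives (a).

(b) Since consecutive vectors form a basis, $b_u$ generates $\varphi(\Lambda)$. Thus
$b_u=b_w/d_w=\lcm(n,b_w)/n$. If $v\leq u$, then $v\in C(w')$ for some $w'\leq w$. As
$b_w$ divides $b_{w'}$, the number $b_u$ divides $b_v$, hence also $m_v$.

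(c) Normalize the area so that a triangle spanned by a basis of $\Lambda$ has area
$1$. The part of the quadrant where $\varphi\leq1$ then has area
$$\frac n{m_w}\cdot\frac n{m_{w^+}}\cdot\frac{d_w}n=n\,d_w\ell_w.$$
The rays through the $\gamma_i$ cut it into triangles of areas
$1/(\varphi(\gamma_i)\varphi(\gamma_{i+1}))$. These are the lengths $\ell_u$ along one
chain, and there are $d_w$ chains.

(d) In the notation of \ref{curve}(b), put $h=\gcd(n/d_w,p)$ and $h'=\gcd(n/d_w,p')$.
Then $d_c=hd_w$, $d_{c'}=h'd_w$ and $\gcd(n,m_w)=hh'd_w$. So the curve of a lift of $w$
covers $E_w$ with degree $hh'$. This cover is unramified outside three points, which
have $h$, $h'$ and $1$ preimages. By the Riemann-Hurwitz formula the genus is
$(h-1)(h'-1)/2$. It is zero because $M$ is a rational homology sphere, so we may
assume that $h'=1$.
\end{proof}

\subsection{Proposition.}\label{zeta} {\em If $u\in C(w)$, then
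$\zeta_u(t^{d_w})=\zeta_w(t)$.}

\begin{proof}
We use induction on $w$, starting from the leaves of $G$. By \ref{cover}(a) and
\ref{rec}(a) we may assume that $u$ is a lift of $w$. Write $d=d_w$ and $m=m_u$.
If $w$ is a leaf, then $u$ is a leaf and $m=m_w/d$. If $w$ has one child $c$, then
$d_c=d$, so $u$ has one child, which lies in $C(c)$. In both cases \ref{rec}(a)
gives the claim.

Suppose that $w$ has two children $c,c'$, named as in \ref{cover}(d), and write
$d_c=hd$. Then $m=m_w/(hd)$. The children of $u$ are one vertex $c_0\in C(c')$ and
vertices $c_1,\ldots,c_h\in C(c)$ of equal multiplicity. By induction, \ref{curve}
and \ref{cover}(b), the function $\zeta_{c_0}$ is the series of $S'$, and each of
$\zeta_{c_1},\ldots,\zeta_{c_h}$ is the series of $S$, where
$$S'=\tfrac1d\,S_{c'}\subset b_{c_0}\N,\qquad
S=\tfrac1{hd}\,S_c\subset b_{c_1}\N.$$
The same lemmas give $m\in S$, $m/b_{c_0}=p/h$ and $m/b_{c_1}=p'$.

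By \ref{cover}(b) we can apply \ref{rec}(b) at $u$. Let $s_0\in S'$ and
$s_1,\ldots,s_h\in S$. The solutions $j$ of $s_0\equiv jm_{c_0}\pmod m$ form one
class modulo $p/h$, and those of $s_1\equiv jm_{c_1}\pmod m$ form one class modulo
$p'$. These moduli are coprime, so there is always a common solution. The condition
in \ref{rec}(b) therefore says just that $s_1\equiv\cdots\equiv s_h\pmod m$, and
$$\zeta_u(t)=\zeta_{c_0}(t)\,(1-t^m)^h
\sum_{\substack{s_1,\ldots,s_h\in S\\ s_1\equiv\cdots\equiv s_h\ ({\rm mod}\ m)}}
t^{s_1+\cdots+s_h}.$$
Let $A$ be the Ap\'ery set of $S$ with respect to $m$: it consists of the least
element of $S$ in each class modulo $m$ which meets $S$. Since $m\in S$, the class
of $a\in A$ meets $S$ exactly in $a+m\N$. Hence the last sum equals
$\sum_{a\in A}t^{ha}/(1-t^m)^h$, and also $\sum_{a\in A}t^a=(1-t^m)\zeta_{c_1}(t)$.
It follows that
$$\zeta_u(t)=\zeta_{c_0}(t)\sum_{a\in A}t^{ha}
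=\zeta_{c_0}(t)\,(1-t^{hm})\,\zeta_{c_1}(t^h).$$
Replacing $t$ by $t^d$ we get $\zeta_{c'}(t)(1-t^{m_w})\zeta_c(t)$, which is
$\zeta_w(t)$ by \ref{curve}(c).
\end{proof}

\subsection{Theorem.}\label{linear} $Q(\Gamma_n)=n\,Q(G)$.

\begin{proof}
By \ref{zeta} and \eqref{scale}, $W(\zeta_u)=W(\zeta_w)/d_w^2$ for all $u\in C(w)$. So
\ref{edge} and \ref{cover}(c) give
\[Q(\Gamma_n)=\sum_w\frac{W(\zeta_w)}{d_w^2}\sum_{u\in C(w)}\ell_u
=n\sum_w\ell_w\,W(\zeta_w)=n\,Q(G).\qedhere\]
\end{proof}

\subsection{Corollary.} {\em Theorem \ref{main} holds.}

\begin{proof}
Apply \eqref{defectQ} to $\Gamma_n$. The Milnor number of $g$ is $(n-1)\mu(f)$. The
Milnor fiber of the function $z$ on $\{g=0\}$ is that of $f$, so its Euler
characteristic is $1-\mu(f)$. By A'Campo's formula \cite{AC} this Euler
characteristic equals $-\sum_v\eps_vm_v$, the sum being over $\Gamma_n$. Using
\ref{linear}, we obtain
$$24\,\ssw+3\,\sigma(F)=Q(\Gamma_n)-2n\,\mu(f)=n\,\big(Q(G)-2\mu(f)\big).$$
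For $n=1$ the surface is smooth, $M=S^3$ and $F$ is a ball, so the left hand side is
zero. Hence $Q(G)=2\mu(f)$, and the left hand side is zero for every $n$ as in
\ref{main}.
\end{proof}

\subsection{Example.}
Take a branch with semigroup $\langle4,6,13\rangle$, so that $\mu(f)=16$, and name
the vertices by their multiplicities. The root $26$ of $G$ has children $13$ and
$12$, and the vertex $12$ has children $4$ and $6$. Leaves have weight zero, the root
has weight $824$, and the vertex $12$ has weight $96$. Thus
$Q(G)=824/26+96/(12\cdot26)=32$.

For $n=2$ the root $13$ has three children: a leaf $13$, and two vertices $6$, each
with children $2$ and $3$. Here $|H|=13$. The Ap\'ery set of $\langle2,3\rangle$ with
respect to $13$ is $A=\{0,2,3,\ldots,12,14\}$, and
$\sum_{a\in A}t^{2a}/(1-t^{13})$ is again the series of $\langle4,6,13\rangle$. So
$Q(\Gamma_2)=824/13+2\cdot24/(6\cdot13)=64$.

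\begin{thebibliography}{99}

\bibitem{AC} N. A'Campo, La fonction z\^eta d'une monodromie,
{\em Comment. Math. Helv.} {\bf 50} (1975), 233--248.

\bibitem{BN} G. Braun and A. N\'emethi, Surgery formula for Seiberg-Witten
invariants of negative definite plumbed 3-manifolds,
{\em J. Reine Angew. Math.} {\bf 638} (2010), 189--208; arXiv:0704.3145.

\bibitem{Du} A. H. Durfee, The signature of smoothings of complex surface
singularities, {\em Math. Ann.} {\bf 232} (1978), 85--98.

\bibitem{FS} R. Fintushel and R. J. Stern, Instanton homology of Seifert fibred
homology three spheres, {\em Proc. London Math. Soc.} (3) {\bf 61} (1990), 109--137.

\bibitem{Fu} W. Fulton, {\em Introduction to toric varieties},
Ann. of Math. Studies {\bf 131}, Princeton University Press, 1993.

\bibitem{GGP} E. R. Garc\'ia Barroso, P. D. Gonz\'alez P\'erez and
P. Popescu-Pampu, Ultrametric spaces of branches on arborescent singularities,
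arXiv:1605.02229.

\bibitem{GDC} S. M. Gusein-Zade, F. Delgado and A. Campillo, On the monodromy of a
plane curve singularity and the Poincar\'e series of its ring of functions,
{\em Funct. Anal. Appl.} {\bf 33} (1999), 56--57.

\bibitem{LMN} I. Luengo-Velasco, A. Melle-Hern\'andez and A. N\'emethi, Links and
analytic invariants of superisolated singularities,
{\em J. Algebraic Geom.} {\bf 14} (2005), 543--565.

\bibitem{MN} R. Mendris and A. N\'emethi, The link of $\{f(x,y)+z^n=0\}$ and
Zariski's conjecture, {\em Compos. Math.} {\bf 141} (2005), 502--524.

\bibitem{NN1} A. N\'emethi and L. I. Nicolaescu, Seiberg-Witten invariants and
surface singularities, {\em Geom. Topol.} {\bf 6} (2002), 269--328.

\bibitem{NN2} A. N\'emethi and L. I. Nicolaescu, Seiberg-Witten invariants and
surface singularities II: singularities with good $\C^*$-action,
{\em J. London Math. Soc.} (2) {\bf 69} (2004), 593--607.

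\bibitem{NN3} A. N\'emethi and L. I. Nicolaescu, Seiberg-Witten invariants and
surface singularities: splicings and cyclic covers,
{\em Selecta Math. (N.S.)} {\bf 11} (2005), 399--451; arXiv:math/0207018.

\bibitem{NO} A. N\'emethi and T. Okuma, The Seiberg-Witten invariant conjecture for
splice-quotients, {\em J. London Math. Soc.} (2) {\bf 78} (2008), 143--154.

\bibitem{NW1} W. D. Neumann and J. Wahl, Casson invariant of links of
singularities, {\em Comment. Math. Helv.} {\bf 65} (1990), 58--78.

\bibitem{NW2} W. D. Neumann and J. Wahl, Complex surface singularities with integral
homology sphere links, {\em Geom. Topol.} {\bf 9} (2005), 757--811.

\bibitem{Nic} L. I. Nicolaescu, Seiberg-Witten invariants of rational homology
3-spheres, {\em Commun. Contemp. Math.} {\bf 6} (2004), 833--866.

\bibitem{Sell} E. A. Sell, On the topology of surface singularities
$\{z^n=f(x,y)\}$, for $f$ irreducible, arXiv:0708.3174.

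\bibitem{Wall} C. T. C. Wall, {\em Singular points of plane curves},
London Math. Soc. Student Texts {\bf 63}, Cambridge University Press, 2004.

\bibitem{Za} O. Zariski, {\em The moduli problem for plane branches}, with an
appendix by B. Teissier, University Lecture Series {\bf 39}, Amer. Math. Soc., 2006.

\end{thebibliography}

\end{document}
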